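\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ein}{\operatorname{Ein}_3}
\newcommand{\SO}{\operatorname{SO}(3,2)}
\newcommand{\Sp}{\operatorname{Sp}(V)}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\HH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\bd}{\partial\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schottky groups in the Einstein Universe]{Schottky groups and crooked surfaces in the Einstein Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-cyclic Schottky groups of the 3-dimensional Einstein Universe, with walls of any shape, are exactly the free groups which are Anosov with respect to the stabilizer of a photon. Such a group can be deformed to one with a crooked Schottky domain if and only if its walls can be chosen to be Klein bottles. In each rank, up to change of basis, this holds for finitely many deformation classes and fails for infinitely many. In fact, the walls may be forced to have arbitrarily large first Betti number, even after deforming and passing to a subgroup of finite index.
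\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the class of groups which play ping-pong on the Einstein Universe $\Ein$, and the part of that class which can be reached with {\em crooked surfaces}.

Crooked planes were devised by Drumm~\cite{Dr} to bound fundamental domains in Minkowski spacetime. Danciger, Gu\'eritaud and Kassel proved that they suffice for every Margulis spacetime with convex cocompact linear part~\cite{DGK1}, whereas their anti-de Sitter analogues do not always suffice~\cite{DGK2}. Frances compactified crooked planes in $\Ein$~\cite{F03} and began the study of Lorentzian Kleinian groups~\cite{F05}.

Charette, Francoeur and Lareau-Dussault~\cite{CFL} then found pairwise disjoint crooked surfaces, hence groups with a {\em crooked Schottky domain}, and proved that these groups contain no sequence of bounded distortion. Burelle, Charette, Francoeur and Goldman gave a complete disjointness criterion~\cite{BCFG}. In work of Burelle and Kassel, described in~\cite{Ka}, crooked surfaces arise from simplices in a symplectic vector space and crooked Schottky groups are Anosov. A closely related description is used by Filip and Fougeron~\cite{FF}, and the Anosov property also follows from the combination theorem of Dey and Kapovich~\cite{DK}.

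These results about $\Ein$ lead from surfaces to groups. We ask the opposite question: {\em which groups are obtained?} For free groups of any rank $n\geq2$, the answer has four parts.
\begin{itemize}
\item The dynamical theorem of~\cite{CFL} needs no hypothesis on the walls, and it then has a converse. A representation has a Schottky domain if and only if it is Anosov (Theorem~\ref{thm:schottky}). This is a Lorentzian counterpart of Maskit's characterization of Schottky groups~\cite{Ma}.
\item An Anosov representation can be deformed to one with a crooked Schottky domain if and only if it has a Schottky domain bounded by Klein bottles. Both properties are equivalent to a sign condition on the limit set (Theorem~\ref{thm:criterion}).
\item The condition can fail by any amount. For each $K$ there is an Anosov group whose limit photons cannot be separated by a surface with first Betti number at most $2K$, even after passing to finite index and deforming (Theorem~\ref{thm:genus}). Up to change of basis there are infinitely many deformation classes, of which only finitely many contain a crooked Schottky group.
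\item The deformation in the second statement cannot be omitted, nor replaced by passage to finite index (Theorem~\ref{thm:example}).
\end{itemize}

Our main tool is an integer attached to each way of cutting the limit set in two. It is the rank of a matrix which records how the photons on one side link, modulo $2$, with those on the other. It bounds from below the topology of any surface realizing the cut. When it vanishes, convex geometry produces the walls.

Section~\ref{sec:einstein} recalls the symplectic model of $\Ein$. Section~\ref{sec:crooked} places crooked surfaces in a larger family, indexed by convex bodies. Section~\ref{sec:schottky} characterizes Schottky groups and Section~\ref{sec:cuts} introduces the rank of a cut. The criterion is proved in Section~\ref{sec:how}. The two constructions of examples occupy Sections~\ref{sec:genus} and~\ref{sec:example}.

\section{Einstein Universe}\label{sec:einstein}

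\subsection{The symplectic model}
We refer to~\cite{BCDGM,BCFG} for this dictionary. Let $(V,\om)$ be a real symplectic vector space of dimension $4$. Then $\Ein$ is the space of Lagrangian planes in $V$, and $\SO$ is the quotient by $\pm I$ of the group of linear maps preserving $\om$ up to sign. We tacitly lift its elements to $V$. The photons are the circles
\[
\phi(v)=\{L\in\Ein\mid v\subset L\},\qquad v\in\PP(V),
\]
and each generates $\pi_1(\Ein)\cong\Z$. We often use one letter for a point of $\PP(V)$ and a vector spanning it. Two points $v,w$ are {\em transverse} if $\om(v,w)\neq0$, that is, if $\phi(v)$ and $\phi(w)$ are disjoint. Two subsets of $\PP(V)$ are transverse if every point of one is transverse to every point of the other.

Let $\sigma_1\geq\dots\geq\sigma_4$ denote singular values in a symplectic basis, and set
\[
\mu=\log(\sigma_1/\sigma_2),\qquad \delta=\log(\sigma_2/\sigma_3).
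\]
These are the exponents $\mu,\delta$ of~\cite[\S5.1]{CFL}. A divergent sequence has {\em bounded} distortion if $\mu$ stays bounded. If $\mu\to\infty$, it has {\em balanced} or {\em mixed} distortions according as $\delta$ stays bounded or tends to infinity.

\subsection{Anosov representations}
Throughout, $\Gamma$ is a free group of finite rank $n\geq2$. Given a basis, we call its elements {\em generators}; the generators and their inverses are the {\em letters}. The boundary $\bd$ is the space of infinite reduced words, and $\partial_s\subset\bd$ consists of those beginning with the letter $s$. Thus $s\,\partial_{s^{-1}}=\bd\setminus\partial_s$. The attracting and repelling fixed points of $\gamma\neq1$ are $\gamma^\pm\in\bd$.

\begin{defn}
A representation $\rho:\Gamma\to\SO$ is {\em Anosov} if there are $c,C>0$ such that $\mu(\rho(\gamma))\geq c|\gamma|-C$ for all $\gamma\in\Gamma$. A {\em deformation} is a path of Anosov representations.
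\end{defn}

An Anosov representation is discrete and faithful, and admits no sequence of bounded distortion. By~\cite{KLP,BPS} this is the usual Anosov property for the stabilizer of a photon. We use the following standard consequences~\cite{GW,KLP,BPS}.
\begin{itemize}
\item[(A1)] There is a continuous equivariant map $\xi:\bd\to\PP(V)$ sending distinct points to transverse points. If $\gamma_k\to x$ and $\gamma_k^{-1}\to y$ with $x,y\in\bd$, then $\rho(\gamma_k)\to\xi(x)$ uniformly on compact sets transverse to $\xi(y)$. For $\gamma\neq1$, the map $\rho(\gamma)$ is {\em proximal} (it has a simple eigenvalue larger in modulus than all the others), with attracting point $\xi(\gamma^+)$.
\item[(A2)] Anosov representations form an open set, on which $\xi$ varies continuously. The restriction to a subgroup of finite index is Anosov, with the same $\xi$.
\item[(A3)] The group $\Gamma$ acts properly and cocompactly on the complement $\Omega\subset\Ein$ of the {\em limit photons} $\phi_x=\phi(\xi(x))$, $x\in\bd$.
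\end{itemize}
For $\gamma_k$ as in (A1), it follows that
\begin{equation}\label{eq:dyn}
L_k\to L\notin\phi_y\quad\Longrightarrow\quad \rho(\gamma_k)L_k\text{ accumulates only on }\phi_x.
\end{equation}
Indeed $L=L^\perp$ contains a vector transverse to $\xi(y)$, and this vector is a limit of vectors of $L_k$.

The next lemma is a known type of criterion~\cite{BPS,DK}. We include a short proof, in the style of Birkhoff's contraction argument.

\begin{lemma}\label{lem:pingpong}
Let $X_s\subset\PP(V)$ be non-empty, pairwise transverse compact sets, indexed by the letters, with $\rho(s)X_t\subset\Int X_s$ for $t\neq s^{-1}$. Then $\rho$ is Anosov and $\xi(\partial_s)\subset X_s$.
\end{lemma}

\begin{proof}
Let $Y$ be a compact set with non-empty interior, transverse to $x\in\PP(V)$. For a tangent vector $\dot x$ at $x$, let $\|\dot x\|_Y$ be the oscillation on $Y$ of $y\mapsto\om(\dot x,y)/\om(x,y)$. If $\dot x\neq0$, this is a non-constant affine function on $\PP(V)\setminus\PP(x^\perp)$. So we have defined a norm, which strictly decreases when $Y$ is replaced by a compact subset of its interior.

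Set $Y_s=\bigcup_{t\neq s}X_t$. For $t\neq s^{-1}$ we have $\rho(s)^{-1}Y_s\subset\Int X_{s^{-1}}\subset\Int Y_t$. By compactness there is $\theta<1$ such that, for $x\in X_t$,
\[
\|\rho(s)\dot x\|_{Y_s}=\|\dot x\|_{\rho(s)^{-1}Y_s}\leq\theta\|\dot x\|_{Y_t}.
\]
Hence, if $\gamma t$ is reduced, the derivative of $\rho(\gamma)$ on $X_t$ is $O(\theta^{|\gamma|})$. The derivative of a projective map has norm at least $\sigma_2/\sigma_1$ at every point, so $\rho$ is Anosov. The last claim follows by applying (A1) to a subsequence of the prefixes of $x\in\partial_s$, since each $X_t$ has non-empty interior.
\end{proof}

\section{Crooked surfaces}\label{sec:crooked}

\subsection{Halfspaces from convex bodies}
A {\em convex body} $B\subset\PP(V)$ is the projectivization of a closed convex cone $C$ which has non-empty interior and contains no line. Its {\em dual} $B^*$ is the projectivization of
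\[
C^*=\{w\in V\mid\om(v,w)\geq0\text{ for all }v\in C\}.
\]
The interior of $B^*$ is the set of points transverse to $B$. Duality is a continuous involution, which reverses inclusions and commutes with $\SO$. For $X\subset\PP(V)$, set
\[
\HH(X)=\bigcup_{v\in X}\phi(v),\qquad\text{and let}\qquad\CS(B)=\HH(B)\cap\HH(B^*).
\]
Note that $\HH(X)$ and $\HH(X')$ are disjoint exactly when $X$ and $X'$ are transverse.

\begin{lemma}\label{lem:halfspace}
The set $\HH(B)$ is compact. Its complement is $\HH(\Int B^*)$, its interior is $\HH(\Int B)$ and its boundary is $\CS(B)$.
\end{lemma}

\begin{proof}
The sets $\HH(B)$ and $\HH(\Int B^*)$ are disjoint. If $L\cap C=\{0\}$, some linear form $\om(\cdot,w)$ vanishes on $L$ and is positive on $C\setminus\{0\}$. Then $w\in L^\perp=L$, so $L\in\HH(\Int B^*)$. This identifies the complement. Since $\Sp$ is transitive on $\PP(V)$, the set $\HH(\Int B^*)$ is open, with closure $\HH(B^*)$. The interior of $\HH(B)$ is therefore $\Ein\setminus\HH(B^*)=\HH(\Int B)$.
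\end{proof}

\subsection{Symplectic simplices}
Let $e_1,e_2,f_1,f_2$ be a symplectic basis, with $\om(e_i,f_j)=\delta_{ij}$. The cone $C$ it spans defines a {\em symplectic simplex} $\Delta$. The dual cone is spanned by $f_1,f_2,-e_1,-e_2$, so $\Delta^*$ is again a symplectic simplex. The following description is known~\cite{BCFG,FF,Ka}; we check it against the definition in~\cite{CFL}.

\begin{lemma}\label{lem:simplex}
The crooked surfaces are the sets $\CS(\Delta)$, where $\Delta$ is a symplectic simplex.
\end{lemma}

\begin{proof}
Both families are single $\SO$-orbits, so one example suffices. Write vectors as $x_1e_1+x_2f_2+y_1f_1-y_2e_2$. Then
\[
C=\{x_1,x_2,y_1\geq0\geq y_2\},\qquad -C^*=\{x_1\geq0\geq x_2,y_1,y_2\}.
\]
The Lagrangians $y=\left(\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right)x$ form a Minkowski patch, with quadratic form $q^2-pr$. In this patch the two halfspaces are given by:
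\[
\begin{array}{c|ccc}
&q>0&q<0&q=0\\\hline
\HH(\Delta)&r\leq0&p\geq0&p\geq0\text{ or }r\leq0\\
\HH(\Delta^*)&r\geq0&p\leq0&p\leq0\text{ or }r\geq0.
\end{array}
\]
Their intersection is the crooked plane with stem $\{q=0,\ pr\geq0\}$ and wings $\{r=0,\ q\geq0\}$ and $\{p=0,\ q\leq0\}$. Its compactification adds the photons $\phi(f_1)$ and $\phi(e_2)$, which lie in $\CS(\Delta)$.

Any other Lagrangian outside the patch meets $\{x=0\}$ in a line spanned by some $(0,y)$ with $y_1y_2\neq0$, and all its vectors $(x,y')$ satisfy $x\cdot y=0$. It therefore meets $C$ trivially if $y_1y_2>0$, and $-C^*$ trivially if $y_1y_2<0$.
\end{proof}

Thus the two sides of a crooked surface are $\HH(\Int\Delta)$ and $\HH(\Int\Delta^*)$. Recall that a crooked surface is a Klein bottle~\cite{BCDGM,CFL}.

\subsection{Round bodies}
Call a convex body {\em round} if its boundary is smooth and positively curved in an affine chart. For transverse points $p,q$, let $A_{p,q}$ be the element of the Lie algebra of $\Sp$ with eigenvalue $1$ on $p$, $-1$ on $q$ and $0$ on $(p\oplus q)^\perp$.

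\begin{lemma}\label{lem:round}
If $B$ is round, then $\CS(B)$ is a Klein bottle. Moreover, there are $p\in\Int B$ and $q\in\Int B^*$ such that $\exp(\tau A_{p,q})B\subset B$ for all $\tau\geq0$.
\end{lemma}

\begin{proof}
In suitable coordinates on an affine chart containing $B$, the Lagrangians are the lines tangent to the kernel of $dz+x\,dy-y\,dx$. Let $\beta$ be the restriction of this form to $\partial B$. The elements of $\CS(B)$ are the Lagrangian lines tangent to $\partial B$, and each has a single point of tangency. So $\CS(B)$ is homeomorphic to the set of tangent directions of $\partial B$ on which $\beta$ vanishes.

A zero of $\beta$ can be moved to the origin by an affine map preserving the form. There $\partial B$ is a graph $z=h(x,y)$, and the Jacobian of $\beta=(h_x-y)dx+(h_y+x)dy$ is $1+\det\operatorname{Hess}h>0$. All zeros are thus non-degenerate of index $1$, so there are two of them. Hence $\CS(B)$ is the real blow-up of a sphere at two points, which is a Klein bottle.

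Lift the zeros to $u_1,u_2\in C$. The plane $\PP(u_i^\perp)$ supports $B$ and meets it only at $u_i$. We may therefore order and scale so that $\om(u_1,u_2)=1$. Then $\om(u_1,\cdot)$ and $\om(\cdot,u_2)$ are non-negative on $C$, and their sum is positive on $C\setminus\{0\}$. The map
\[
Av=\om(u_1,v)u_1+\om(v,u_2)u_2
\]
sends $C$ into $C$, hence so does $\exp(\tau A)$. Finally $A=A_{p,q}$ for $p=u_1+u_2\in\Int B$ and $q=u_2-u_1\in\Int B^*$.
\end{proof}

\section{Schottky groups}\label{sec:schottky}

\begin{defn}
Fix a basis of $\Gamma$. A representation $\rho$ has a {\em Schottky domain} if there are non-empty, pairwise disjoint compact sets $K_s\subset\Ein$, indexed by the letters, such that
\[
\rho(s)(\Ein\setminus\Int K_{s^{-1}})=K_s\quad\text{for every letter }s.
\]
The domain is $F=\Ein\setminus\bigcup_s\Int K_s$ and its {\em walls} are the sets $\partial K_s$. It is {\em crooked} if the walls are crooked surfaces.
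\end{defn}

The last notion is that of~\cite{CFL}. By Lemma~\ref{lem:halfspace}, we get a Schottky domain by setting $K_s=\HH(B_s)$ whenever
\begin{equation}\label{eq:system}
\text{the }B_s\text{ are pairwise transverse convex bodies with }\rho(s)B_{s^{-1}}^*=B_s.
\end{equation}
Crooked Schottky domains correspond to the case of symplectic simplices.

\begin{thm}\label{thm:schottky}
For a representation $\rho:\Gamma\to\SO$ and any basis of $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\rho$ has a Schottky domain;
\item $\rho$ is Anosov;
\item $\rho$ has a Schottky domain whose walls are smooth closed surfaces, possibly disconnected.
\end{enumerate}
The translates of any Schottky domain have union $\Omega$, and any two limit photons are separated by a translate of a wall.
\end{thm}

\begin{proof}
Assume (1). We first show that the sets $K_s$ contain photons. Let $a$ be a generator. All positive powers of $\rho(a)$ send $\Ein\setminus K_{a^{-1}}$ into $K_a$. As $\Ein$ is connected, some point lies outside $K_a\cup K_{a^{-1}}$. So these powers do not accumulate at the identity, and they are unbounded.

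Along a subsequence, take Cartan decompositions $\rho(a)^k=\kappa_k\alpha_k\kappa'_k$ with $\kappa_k\to\kappa$ and $\kappa'_k\to\kappa'$. Here $\alpha_k$ preserves a fixed splitting $V=S\oplus S^\perp$ into symplectic planes. It acts diagonally on $S$, expanding an axis $v^+$ and contracting an axis $v^-$ by factors tending to infinity. Suppose that the photon $\kappa'^{-1}\phi(v^-)$ is not contained in $K_{a^{-1}}$. Choose $w\in\PP(S^\perp)$ with $\kappa'^{-1}(v^-\oplus w)\notin K_{a^{-1}}$, and assume that $\alpha_kw\to w'$. For $v\in\PP(S)\setminus\{v^+\}$ and $k$ large, the point $\kappa_k'^{-1}(\alpha_k^{-1}v\oplus w)$ lies outside $K_{a^{-1}}$, so its image $\kappa_k(v\oplus\alpha_kw)$ lies in $K_a$. In the limit, $\kappa\phi(w')\subset K_a$.

So one of the $K_s$ contains a photon. Since $\rho(s)K_t\subset\Int K_s$ for $t\neq s^{-1}$, and $n\geq2$, all of them do. Lemma~\ref{lem:pingpong} now applies to $X_s=\{v\mid\phi(v)\subset K_s\}$ and proves (2).

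It also gives $\phi_x\subset K_t$ for $x\in\partial_t$, hence $\phi_x\subset\Int K_s$ for $x\in\partial_s$ by applying $\rho(s)$. Thus $F\subset\Omega$. Any two points of $\bd$ can be translated so that their first letters differ, which proves the claim on separation. If $L$ lies in no translate of $F$, we find inductively a reduced word $x=s_1s_2\cdots$ with $\rho(s_1\cdots s_k)^{-1}L\in K_{s_{k+1}}$ for all $k$. Applying~\eqref{eq:dyn} along a subsequence on which $(s_k,s_{k+1})$ is constant gives $L\in\phi_x$. So the translates of $F$ cover $\Omega$.

Now assume (2). The action on $\Omega$ is free and proper, so there is an equivariant map $f$ from $\Omega$ to the Cayley tree. We may take it smooth near the preimages of the midpoints of edges, and transverse to these midpoints. Extend $f$ by sending $\phi_x$ to $x\in\bd$.

The extension is continuous. This is clear on the union of the limit photons. If $L_k\in\Omega$ tends to $L\in\phi_x$, write $L_k=\rho(\gamma_k)L_k'$ with $L'_k$ in a compact subset of $\Omega$. By~\eqref{eq:dyn} and the disjointness of limit photons, $\gamma_k\to x$, so $f(L_k)\to x$.

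Let $K_s$ be the preimage of the closed half-tree beyond the midpoint of the edge $[1,s]$, together with its ends. These sets prove (3), which clearly implies (1).
\end{proof}

\begin{rem}
The assumption $n\geq2$ is needed. A homothety of Minkowski spacetime has a Schottky domain bounded by two spheres, and its powers have bounded distortion.
\end{rem}

Here is the way we shall produce crooked domains.

\begin{lemma}\label{lem:long}
Let $\rho$ be any representation. For each generator $s$, let $p_s,q_s$ be transverse points, and suppose that the $2n$ points $p_s$, $\rho(s)^{-1}q_s$ are pairwise transverse. Then for large $\tau$, the representation given on generators by
\begin{equation}\label{eq:flow}
\rho_\tau(s)=\exp(\tau A_{p_s,q_s})\,\rho(s)
\end{equation}
has a crooked Schottky domain.
\end{lemma}

\begin{proof}
Fix a generator $s$ and write $A=A_{p_s,q_s}$. Since $\Sp$ is transitive on transverse pairs, there is a symplectic simplex $\Delta$ with $p_s\in\Int\Delta$ and $q_s\in\Int\Delta^*$. Set
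\[
B_s=e^{\tau A/2}\Delta,\qquad B_{s^{-1}}=\rho_\tau(s)^{-1}B_s^*=\rho(s)^{-1}e^{-\tau A/2}\Delta^*.
\]
As $\tau\to\infty$ these simplices shrink to $p_s$ and $\rho(s)^{-1}q_s$. So~\eqref{eq:system} holds for $\rho_\tau$ when $\tau$ is large.
\end{proof}

\begin{rem}
If $\rho$ is trivial, the powers of $\rho_\tau(s)$ have balanced distortions. So Theorem~\ref{thm:schottky} cannot be strengthened to give mixed distortions, even for crooked walls. Compare the question in~\cite[\S5.1]{CFL}.
\end{rem}

\section{Cutting the limit set}\label{sec:cuts}

\subsection{Cuts}\label{sub:cuts}
A {\em cut} is a non-empty, proper, open and closed subset $P\subset\bd$. Its {\em sides} are $P$ and $P^c$. The {\em corners} of two cuts $P,Q$ are the four intersections of a side of $P$ with a side of $Q$. The cuts {\em cross} if no corner is empty.

Each oriented edge of the Cayley tree defines a cut, a translate of some $\partial_s$. Given a cut $P$, choose a minimal non-empty finite subtree $T_P$ such that each branch leaving $T_P$ has all its ends on one side of $P$. Every edge of $T_P$ crosses $P$. Otherwise we could remove that edge, together with the part of $T_P$ on one side of it.

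\subsection{The rank of a cut}
Let $\rho$ be Anosov. For $x,x'\in P$ and $y,y'\in P^c$, let $[x,x';y,y']\in\F$ be $0$ or $1$ according as
\[
\om(\xi(x),\xi(y))\;\om(\xi(x'),\xi(y))\;\om(\xi(x),\xi(y'))\;\om(\xi(x'),\xi(y'))
\]
is positive or negative. This does not depend on the choice of spanning vectors.

\begin{defn}
The {\em rank} $r(P)$ is the rank over $\F$ of the matrix $[x,x';y,y']$, with rows indexed by $(x,x')$ and columns by $(y,y')$. A cut of rank $0$ is a {\em split}.
\end{defn}

The terms are borrowed from graph theory~\cite{Cu,OS}. We have $r(\gamma P)=r(P)=r(P^c)$. By (A2), {\em the rank is unchanged by deformation and by passage to finite index}.

\begin{lemma}\label{lem:corner}
The corners of two crossing splits are splits.
\end{lemma}

\begin{proof}
Fix $x,x'\in P\cap Q$ and vectors spanning $\xi(x),\xi(x')$. As a function of $y$, the sign of $\om(\xi(x),\xi(y))\,\om(\xi(x'),\xi(y))$ is constant on $P^c$ and on $Q^c$. These sets meet, so it is constant on their union.
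\end{proof}

For a closed surface $\Sigma$, possibly disconnected, write $b_1(\Sigma)=\dim H^1(\Sigma;\F)$. A Klein bottle has $b_1=2$.

\begin{lemma}\label{lem:wall}
Let $\Sigma\subset\Omega$ be a closed surface, and write $\Ein\setminus\Sigma=U\sqcup U'$ with $U,U'$ open. Suppose that both contain limit photons, and let $P=\{x\mid\phi_x\subset U\}$. Then $P$ is a cut and
\[
b_1(\Sigma)\geq2r(P)+1.
\]
\end{lemma}

\begin{proof}
Both $P$ and $P^c$ are open, so $P$ is a cut. We use coefficients in $\F$.

Let $v,v'$ span $\xi(x),\xi(x')$, for distinct $x,x'\in P$, and let $S$ be the plane they span. The Lagrangians meeting $S$ non-trivially form an Einstein torus $\PP(S)\times\PP(S^\perp)$. Those meeting the segment $[v,v']$ form an annulus in it, with boundary $\phi_x\cup\phi_{x'}\subset U$. Intersection with this annulus defines a linear form $I_{x,x'}$ on $H_1(U')$.

Let $w\notin S\cup S^\perp$ be transverse to $v$ and $v'$. In the quadric model, the torus is a hyperplane section and $\phi(w)$ is a line not contained in the hyperplane. They meet once, transversally. The intersection point is on the annulus exactly when $w^\perp$ meets $[v,v']$, that is, when $\om(v,w)\om(v',w)<0$. After a small perturbation this applies to $\xi(y)$ for any $y\in P^c$, and so
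\[
[x,x';y,y']=I_{x,x'}([\phi_y]+[\phi_{y'}]).
\]
The classes $[\phi_y]+[\phi_{y'}]$ lie in the kernel of the surjection $H_1(U')\to H_1(\Ein)=\F$. Hence $\dim H_1(U')\geq r(P)+1$, and likewise for $U$. Finally, duality gives $H_2(\Ein,\Ein\setminus\Sigma)\cong H^1(\Sigma)$, so the exact sequence of the pair shows that $\dim H_1(\Ein\setminus\Sigma)\leq b_1(\Sigma)+1$.
\end{proof}

\section{How to get a crooked Schottky domain}\label{sec:how}

By Lemma~\ref{lem:wall}, Klein bottles define splits. We now go back from splits to walls. In the three steps below, $\rho$ is Anosov.

\subsection{Step one: choose the basis}
We adapt the uncrossing method of Dunwoody and Kr\"on~\cite{DKr}.

\begin{lemma}\label{lem:basis}
If any two points of $\bd$ are separated by a split, then $\Gamma$ has a basis for which every $\partial_s$ is a split.
\end{lemma}

\begin{proof}
Since $\Gamma$ acts on $\bd$ as a convergence group, every cut $Q$ satisfies
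\begin{equation}\label{eq:small}
\min(\operatorname{diam}\gamma Q,\ \operatorname{diam}\gamma Q^c)\to0\quad\text{as }|\gamma|\to\infty.
\end{equation}
Let $\mathcal F$ be a finite union of orbits of cuts. By~\eqref{eq:small}, the number $i_{\mathcal F}(P)$ of its members crossing a cut $P$ is finite. If $P,Q$ cross and $X,Y$ are opposite corners, then
\begin{equation}\label{eq:submod}
i_{\mathcal F}(X)+i_{\mathcal F}(Y)\leq i_{\mathcal F}(P)+i_{\mathcal F}(Q).
\end{equation}
Indeed, if $R$ does not cross $P$, a side of $R$ lies in a side of $P$. It then misses $X$ or $Y$, so $R$ crosses at most one of them. The same holds for $Q$. If $R$ crosses neither $P$ nor $Q$, the two sides of $R$ just found are equal, since a side of $P$ and a side of $Q$ never cover $\bd$. This side lies in a corner, and $R$ crosses neither $X$ nor $Y$. If $P\in\mathcal F$, the inequality is strict, as we see by taking $R=P$.

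Let $i_0$ be this count for the edge cuts of some basis. The tree $T_P$ has at most $i_0(P)$ edges, so the cuts with $i_0\leq k$ form finitely many orbits. Every pair of distinct points has a translate in the compact set $\bigcup_{s\neq t}\partial_s\times\partial_t$. Hence, for some $k$, the splits with $i_0\leq k$ separate all pairs. Let $i_1$ be the count for this family. Call a split {\em optimal} for a pair $x\neq y$ if it minimizes $\iota=(i_0,i_1)$, lexicographically, among the splits separating them. Optimal splits have $i_0\leq k$.

Suppose that $P$ and $Q$ cross, and are optimal for $x,y$ and for $x',y'$ respectively. Opposite corners $X,Y$ are splits by Lemma~\ref{lem:corner}, and $\iota(X)+\iota(Y)<\iota(P)+\iota(Q)$ by~\eqref{eq:submod}. If $Q$ does not separate $x,y$, name the sides so that $x,y\in Q$ and one of $x',y'$ lies in $P^c\cap Q^c$. Then $P\cap Q$ separates $x,y$ and $P^c\cap Q^c$ separates $x',y'$, contradicting optimality. The case where $P$ does not separate $x',y'$ is symmetric. In the remaining case $\iota(P)=\iota(Q)$, and the corners containing $x$ and $y$ are opposite. Both separate $x,y$, which is again a contradiction.

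So the optimal splits form an invariant family $\mathcal N$ without crossings, closed under complement, with finitely many orbits. By~\eqref{eq:small}, only finitely many members lie between two given ones. Dunwoody's theorem~\cite[Theorem 2.1]{Du} says that such a family is the set of oriented edges of a tree $T$, with $P\supset Q$ exactly when a reduced edge path begins with $P$ and ends with $Q$.

Let $\gamma\neq1$. If $P\in\mathcal N$ contains $\gamma^+$ and not $\gamma^-$, then $\gamma^mP\subsetneq P$ for large $m$. So $\gamma$ translates along an axis of $T$ which runs through the oriented edge $P$. Such a $P$ always exists. Hence $\Gamma$ acts freely on $T$ with finite quotient, and $\partial T=\bd$. The pairs $(\gamma^+,\gamma^-)$ are dense in $\bd\times\bd$, so the same observation shows that the set of ends beyond the edge $P$ is $P$ itself. Collapsing the lifts of a maximal subtree of $T/\Gamma$ gives the Cayley tree of the required basis.
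\end{proof}

\subsection{Step two: enlarge the convex hulls until they are dual}
The two sides of a split have transverse convex hulls. We must enlarge these hulls until they are dual to each other, while keeping the bodies of different letters transverse. We use a projective version of the harmonic mean; compare the self-dual means of convex bodies in~\cite{MR}.

Let $D\subset E$ be convex bodies, and use the same letters for nested cones over them. Set
\[
m(D,E)=\{v\mid v+z\in D\text{ and }v-z\in E\text{ for some }z\in D\}.
\]
This is a convex cone between $D$ and $E$. It is closed because, $E$ containing no line, $z$ stays bounded when $v$ does. The operation is increasing in both variables and commutes with invertible linear maps.

\begin{lemma}\label{lem:mean}
We have $m(D,E)\subset m(E^*,D^*)^*$ as convex bodies. If $m(D,E)=D$, then $D=E$.
\end{lemma}

\begin{proof}
Let $v,z$ be as above. Let $z'\in E^*$, $w+z'\in E^*$ and $w-z'\in D^*$. Adding $\om(v+z,w-z')\geq0$ and $\om(v-z,w+z')\geq0$ gives $\om(v,w)\geq\om(z,z')\geq0$. This is the inclusion. If $u\in E\setminus D$, take $z\in\Int D$ and the least $t>0$ with $u+2tz\in D$. Then $u+tz\in m(D,E)\setminus D$.
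\end{proof}

\begin{lemma}\label{lem:convex}
If every $\partial_s$ is a split, there are convex bodies satisfying~\eqref{eq:system}.
\end{lemma}

\begin{proof}
Let $s$ be a generator. Choose vectors $v_0,w_0$ over points of $\xi(\partial_s)$ and $\xi(\partial_s^c)$, with $\om(v_0,w_0)>0$. Lift these two sets to compact sets of unit vectors $v$ and $w$, by requiring $\om(v,w_0)>0$ and $\om(v_0,w)>0$. Since $\partial_s$ is a split, $\om(v,w)>0$ always. Small neighborhoods of the lifts therefore span transverse convex bodies, which we call $W_s$ and $\rho(s)W_{s^{-1}}$. Now for every letter $s$, the body $W_s$ is a neighborhood of $\xi(\partial_s)$, and is transverse to $\rho(s)W_{s^{-1}}\supset\xi(\partial_s^c)$.

By (A1) there is $l$ such that $\rho(s_1\cdots s_l)W_t\subset\Int W_{s_1}$ for all reduced words $s_1\cdots s_lt$. Let $N=N^{-1}$ be a neighborhood of the identity in $\Sp$. Let $Z_s$ be the set of points
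\[
\rho(s_1)g_1\cdots\rho(s_k)g_k\,\xi(x),
\]
where $k\geq1$, $s_1=s$, $g_i\in N$, and $s_1\cdots s_kx$ is an infinite reduced word. If $N$ is small, then $Z_s\subset W_s$. For $k\leq l$ this follows from continuity. For larger $k$ it follows by induction, since the inclusions for words of length $l$ survive the perturbation.

Let $D_s$ be the closed convex hull of $Z_s$ in $W_s$. It is a convex body. For $t\neq s^{-1}$ and $g\in N$, with $N$ small, both $W_s$ and $\rho(s)gW_t$ lie in the affine chart of points transverse to a fixed point of $\xi(\partial_s^c)$. Taking hulls in this chart, we get the first of the following properties; the second holds because $D_s\subset W_s$.
\begin{enumerate}
\item[(i)] $\rho(s)gD_t\subset D_s$ for all $g\in N$ and $t\neq s^{-1}$.
\item[(ii)] $D_s\subset E_s$, where $E_s:=\rho(s)D_{s^{-1}}^*$.
\end{enumerate}

Order the families of convex bodies satisfying (i) and (ii) by inclusion. Along a chain the $D_s$ increase and the $E_s$ decrease, so the closures of the unions form an upper bound. Replace $(D_s)$ by a maximal family.

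Dualizing (i) gives $\rho(t^{-1})g^{-1}E_{s^{-1}}\subset E_{t^{-1}}$. So the family $(E_s)$ also satisfies (i), and hence so does $D'_s=m(D_s,E_s)$. Moreover $\rho(s)D'_{s^{-1}}=m(E_s^*,D_s^*)$, so $(D'_s)$ satisfies (ii) by Lemma~\ref{lem:mean}. By maximality $D'_s=D_s$, and therefore $D_s=E_s$.

Now (i) reads $gD_t\subset D_{s^{-1}}^*$ for all $g\in N$. Thus $D_t\subset\Int D^*_{s^{-1}}$ for $t\neq s^{-1}$, and we can take $B_s=D_s$.
\end{proof}

\subsection{Step three: push the walls apart}
This step is an analogue of the strip deformations used in~\cite{DGK1}.

\begin{lemma}\label{lem:deform}
Suppose that~\eqref{eq:system} holds. Then $\rho$ has a Schottky domain whose walls are Klein bottles. Moreover, there are points $p_s,q_s$ as in Lemma~\ref{lem:long} for which $\rho_\tau$ is Anosov for all $\tau\geq0$.
\end{lemma}

\begin{proof}
For each generator $s$, replace $B_s$ by a nearby round body, and $B_{s^{-1}}$ by $\rho(s)^{-1}B_s^*$. Transversality is an open condition, so~\eqref{eq:system} still holds. The walls are now Klein bottles, by Lemma~\ref{lem:round}.

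That lemma also provides $p_s\in\Int B_s$ and $q_s\in\Int B_s^*$. The hypothesis of Lemma~\ref{lem:long} holds, since $\rho(s)^{-1}q_s\in B_{s^{-1}}$. With $A=A_{p_s,q_s}$ and $\tau\geq0$, we have $e^{\tau A}B_s\subset B_s$ and dually $e^{-\tau A}B_s^*\subset B_s^*$. Hence
\begin{align*}
\rho_\tau(s)B_t&\subset e^{\tau A}\Int B_s\subset\Int B_s&&(t\neq s^{-1}),\\
\rho_\tau(s)^{-1}B_t&\subset\rho(s)^{-1}e^{-\tau A}\Int B_s^*\subset\Int B_{s^{-1}}&&(t\neq s).
\end{align*}
By Lemma~\ref{lem:pingpong}, $\rho_\tau$ is Anosov.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Let $\rho:\Gamma\to\SO$ be Anosov. The following are equivalent, where Schottky domains may be taken with respect to any basis:
\begin{enumerate}
\item $\rho$ can be deformed to a representation with a crooked Schottky domain;
\item the restriction of $\rho$ to some subgroup of finite index can be so deformed;
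\item $\rho$ has a Schottky domain whose walls are Klein bottles;
\item any two limit photons are separated by a Klein bottle contained in $\Omega$;
\item any two points of $\bd$ are separated by a split.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:schottky} gives (3)$\Rightarrow$(4), and Lemma~\ref{lem:wall} gives (4)$\Rightarrow$(5). In particular, representations with a crooked Schottky domain satisfy (5). As (5) is invariant under deformation and passage to finite index, (1)$\Rightarrow$(2)$\Rightarrow$(5). Finally, (5) implies (3) by Lemmas~\ref{lem:basis}, \ref{lem:convex} and~\ref{lem:deform}, and it implies (1) by the same lemmas together with Lemma~\ref{lem:long}.
\end{proof}

We can also list the deformation classes which occur. Fix a basis. Let $\mathcal Y$ be the set of representations for which all letters are proximal and the $2n$ attracting photons are pairwise disjoint. This set contains all Anosov representations. It is semialgebraic, so it has finitely many components.

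\begin{cor}\label{cor:finite}
Each component of $\mathcal Y$ contains exactly one deformation class in which some representation has a crooked Schottky domain for the given basis. In particular, up to $\operatorname{Aut}(\Gamma)$, only finitely many classes satisfy the conditions of Theorem~\ref{thm:criterion}.
\end{cor}

\begin{proof}
For $\rho\in\mathcal Y$, let $x_s$ be the attracting point of $\rho(s)$, and set $\psi_t\rho(s)=\exp(tA_{x_s,x_{s^{-1}}})\rho(s)$ for $t\geq0$. This path stays in $\mathcal Y$, so Lemma~\ref{lem:long} gives existence.

For a proximal map $g$, let $\hat g$ be $g$ divided by its dominant eigenvalue, and let $\hat g^\infty=\lim\hat g^k$. Let $\eta(\rho)$ be the largest of the norms $\|\hat g-\hat g^\infty\|$, where $g=\rho(s)$ and $s$ is a letter. Suppose that $(x_s)$ stays in a compact set of transverse configurations. If $\eta(\rho)$ is small enough, then Lemma~\ref{lem:pingpong} applies to small balls about the $x_s$, and $\rho$ is Anosov. Also $\eta(\psi_t\rho)\leq Ce^{-t}\eta(\rho)$, with a uniform constant $C$.

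Let $\rho,\rho'$ have crooked Schottky domains and lie in one component of $\mathcal Y$. Deform them by Lemma~\ref{lem:deform}. For each letter $s$, the map $e^{-\tau}\rho_\tau(s)$ tends to a non-zero multiple of a projection of rank one, and the images of these projections are pairwise transverse. So $\eta(\rho_\tau)\to0$. For a fixed large $\tau$, it follows that $\psi_t\rho_\tau$ is Anosov for all $t\geq0$, and likewise for $\rho'$. Join $\rho_\tau$ to $\rho'_\tau$ by a path in $\mathcal Y$. For large $t$, its image under $\psi_t$ consists of Anosov representations. This completes a deformation from $\rho$ to $\rho'$.
\end{proof}

\section{Groups which need complicated walls}\label{sec:genus}

We now construct representations for which every cut has large rank. Name the generators $a,b_1,\dots,b_{n-1}$. Divide the letters into two {\em classes}: $a^{\pm1}$, and all the others. Set
\[
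c=\prod_{i=1}^{n-1}a\,b_i\,a^{-1}b_i^{-1}.
\]

\subsection{Reduction to a single sign}

\begin{lemma}\label{lem:late}
Let $\rho:\Gamma\to\Sp$ be Anosov and let $g=\pm\rho(c)$. Let $v$ span $\xi(y)$, where $y\neq c^\pm$. Suppose that $\om(v,g^kv)$ has constant sign for large $k$, and has the opposite sign at $k=K\geq1$. Then every cut has rank at least $K$.
\end{lemma}

\begin{proof}
Let $P$ be a cut. We first use Whitehead's cut-vertex argument~\cite{Wh}. Take a leaf of $T_P$, or its only vertex, and translate it to the identity. With at most one exception, each $\partial_s$ now lies in a side of $P$, and both sides occur. The complete bipartite graph on the two classes stays connected when a vertex is removed. So there are letters $s,t$ of different classes with $\partial_s\subset P$ and $\partial_t\subset P^c$. One of $s^{-1}t$ and $t^{-1}s$ occurs in the cyclic word $c$, so $P$ separates the fixed points of a conjugate of $c$. We may thus assume that $c^-\in P$ and $c^+\in P^c$.

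Increase $K$ to the last index at which the sign differs from its eventual value, and set $y_i=c^iy$. Each residue class modulo $K$ contains an $i$ with $y_i\in P$ and $y_{i+K}\in P^c$. Choose one in each class and order them as $i_1<\dots<i_K$. For large $M$, the entry
\[
[y_{i_\alpha},y_{-M};\,y_{i_\beta+K},y_M]
\]
is $1$ exactly when $\om(v,g^{K+i_\beta-i_\alpha}v)$ does not have the eventual sign. It is $1$ for $\beta=\alpha$ and $0$ for $\beta>\alpha$. This triangular submatrix has rank $K$.
\end{proof}

To verify the Anosov property we use a simple form of the avalanche principle~\cite{GS,DuK}.

\begin{lemma}\label{lem:avalanche}
Let $0<\eps\leq1$. Let $g_1,\dots,g_m$ be square matrices of norm $1$, with $\|g_ig_{i+1}\|\geq\eps$ and $\sigma_2(g_i)\leq\kappa=\eps^2/100$. Then $(\sigma_2/\sigma_1)(g_1\cdots g_m)\leq25^{-m}$.
\end{lemma}

\begin{proof}
Write $g_iw=(v_i\cdot w)u_i+g_i'w$, where $u_i,v_i$ are unit vectors, $\|g'_i\|\leq\kappa$ and $g'_iw\perp u_i$. Then $|v_i\cdot u_{i+1}|\geq\eps-2\kappa$. Let $w$ be a unit vector with $|v_{i+1}\cdot w|\geq\eps/2$. Then $|g_{i+1}w|\geq\eps/2$, and the unit vector $w'$ along $g_{i+1}w$ is within $2\kappa/\eps$ of $\pm u_{i+1}$. So $|v_i\cdot w'|\geq\eps/2$. Starting from $w=v_m$, we find that the product has $\sigma_1\geq(\eps/2)^m$. It also has $\sigma_1\sigma_2\leq\kappa^m$.
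\end{proof}

\subsection{A family of representations}\label{sub:family}
Let $h:\Gamma\to\operatorname{SL}(2,\R)$ be faithful and convex cocompact. Let $p\in\PP(\R^2)$ lie outside its limit set. Let $J\in\operatorname{SL}(2,\R)$, with $J^2=-I$, be the half-turn about a point $o$ of the hyperbolic plane. A small closed halfplane around $p$ is disjoint from its translates under $h$. So for $o$ close to $p$, Klein's combination theorem shows that $h(\Gamma)$ and $J$ generate a convex cocompact subgroup of $\operatorname{PSL}(2,\R)$, isomorphic to $\Gamma*\Z/2$.

The form $\det(v,Jw)$ is symmetric and definite. Take $V=\R^2\oplus\R^2$, with
\[
\om\big((v,w),(v',w')\big)=\det(v,Jw')-\det(w,Jv').
\]
Choose distinct real numbers $\theta_s$, one for each letter. Define $i_s:\R^2\to V$ by $i_sv=(v,\theta_sv)$ if $s=a^{\pm1}$, and $i_sv=(Jv,\theta_sJv)$ otherwise. The images $L_s$ are pairwise complementary Lagrangians. Define $\pi_s:V\to\R^2$, with kernel $L_s$, by $\om(i_sv,z)=\det(v,\pi_sz)$. For $s\neq t$, a direct computation gives
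\begin{equation}\label{eq:transition}
\pi_si_t\in\begin{cases}\R^*J&\text{if $s,t$ are in the same class,}\\ \R^*I&\text{otherwise.}\end{cases}
\end{equation}
Set $R_s=i_s\,h(s)\,\pi_{s^{-1}}$. This map has image $L_s$ and kernel $L_{s^{-1}}$, and $\om(R_sz,z')=\om(z,R_{s^{-1}}z')$.

For a generator $s$ and $T>0$, let $\rho_T(s)$ be the symplectic map which preserves $L_s$ and $L_{s^{-1}}$ and equals $TR_s$ on $L_s$. Then
\begin{equation}\label{eq:limit}
T^{-1}\rho_T(s)\longrightarrow R_s\qquad(T\to\infty).
\end{equation}
Taking symplectic adjoints, we see that this holds for all letters.

\begin{lemma}\label{lem:family}
For large $T$, both $\mu(\rho_T(\gamma))$ and $\delta(\rho_T(\gamma))$ grow at least linearly in $|\gamma|$.
\end{lemma}

\begin{proof}
For a reduced word $\gamma=s_1\cdots s_k$, let $R_\gamma=R_{s_1}\cdots R_{s_k}$. By~\eqref{eq:transition}, this is a non-zero multiple of $i_{s_1}H_\gamma\,\pi_{s_k^{-1}}$, where $H_\gamma$ is the product of the $h(s_j)$ with $J$ inserted between consecutive letters of the same class. This product is a reduced word in $\Gamma*\Z/2$, so it traces a uniform quasigeodesic in the hyperbolic plane. Hence $\|H_\gamma\|\to\infty$ with $|\gamma|$, and $(\sigma_2/\sigma_1)(R_\gamma)\to0$. By the Morse lemma, there is also $\eps>0$ such that
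\[
\|R_\gamma R_{\gamma'}\|>\eps\|R_\gamma\|\,\|R_{\gamma'}\|\quad\text{whenever $\gamma\gamma'$ is reduced.}
\]
Fix $l$ such that $(\sigma_2/\sigma_1)(R_\gamma)<\eps^2/100$ when $|\gamma|=l$. For words of length $l$ these are finitely many strict inequalities. By~\eqref{eq:limit} they hold with $\rho_T(\gamma)$ in place of $R_\gamma$ when $T$ is large. Cutting a word into blocks of length $l$ and applying Lemma~\ref{lem:avalanche} gives the claim for $\mu$.

The maps $\Lambda^2R_s$ have rank one, and $\Lambda^2R_s\,\Lambda^2R_t\neq0$ for $t\neq s^{-1}$. So the same argument applies to $\Lambda^2\rho_T$, with $l=1$, and gives the claim for $\delta$.
\end{proof}

\subsection{Choosing the half-turn}

\begin{thm}\label{thm:genus}
For every $n\geq2$ and $K\geq1$, there is an Anosov representation $\rho$ of the free group of rank $n$ for which every cut has rank at least $K$. All its divergent sequences have mixed distortions.

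Consequently, for any deformation of the restriction of $\rho$ to any subgroup of finite index, every closed surface in $\Omega$ separating two limit photons has $b_1>2K$. None of these representations has a crooked Schottky domain.
\end{thm}

\begin{proof}
We keep the notation $\hat g$, $\hat g^\infty$ from the proof of Corollary~\ref{cor:finite}. Both depend continuously on the proximal map $g$, invertible or not. Fix $h$. We choose $p$, then $o$, then $T$.

Let $M=h(c)$, with eigenvectors $m^\pm$ and eigenvalues $\lambda^{\pm1}$, $|\lambda|>1$. Set $q=m^-+\zeta m^+$ and $p=h(a)q$, where $\zeta$ is small. Since $a$ and $c$ do not commute, $h(a)m^-$ is parallel to neither $m^+$ nor $m^-$. We have
\begin{align*}
\det(p,\hat M^Kq)&=\zeta\det(p,m^+)+\lambda^{-2K}\det(p,m^-),\\
\det(p,\hat M^\infty q)&=\zeta\det(p,m^+).
\end{align*}
These numbers have opposite signs for all small $\zeta$ of the appropriate sign. The limit set of $h$ is nowhere dense, so we can also arrange that $q$ and $p$ lie outside it. In particular $\det(p,q)\neq0$.

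As $o\to p$, the matrix $J$, suitably rescaled, tends to $v\mapsto\det(p,v)p$. So $h(a)^{-1}J$ is proximal, with an attracting eigenvector $u$ tending to $q$. After the same rescaling, $\det(u,J\hat M^ku)$ tends to $\det(q,p)\det(p,\hat M^kq)$. Fix $o$ so close to $p$ that~\S\ref{sub:family} applies and $\det(u,J\hat M^ku)$ has opposite signs for $k=K$ and $k=\infty$.

By~\eqref{eq:transition}, $R_{a^{-1}}$ is proximal, with attracting eigenvector $v=i_{a^{-1}}u$. The letters of $c$ alternate between the classes, so $R_c$ is a non-zero multiple of $i_aM\pi_{b_{n-1}}$. It is therefore proximal, and
\[
\om(v,\hat R_c^{\,k}v)=\nu\det(u,J\hat M^ku)\qquad(1\leq k\leq\infty),
\]
with $\nu\neq0$ independent of $k$.

Now take $T$ large. Then $\rho_T$ is Anosov and has only mixed distortions, by Lemma~\ref{lem:family}. Let $g=\pm\rho_T(c)$ have positive dominant eigenvalue. Let $v_T$ be an attracting eigenvector of $\rho_T(a^{-1})$, which spans $\xi(a^-)$. By~\eqref{eq:limit}, $\om(v_T,\hat g^kv_T)$ has opposite signs for $k=K$ and $k=\infty$. Lemma~\ref{lem:late} shows that all cuts have rank at least $K$.

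The remaining claims follow from the invariance of the rank, Lemma~\ref{lem:wall} and Theorem~\ref{thm:schottky}.
\end{proof}

\begin{cor}
For every $n\geq2$, there are infinitely many deformation classes of Anosov representations $\Gamma\to\SO$ up to $\operatorname{Aut}(\Gamma)$. Only finitely many of them contain a representation with a subgroup of finite index admitting a crooked Schottky domain.
\end{cor}

\begin{proof}
The least rank of a cut is invariant under deformation and under $\operatorname{Aut}(\Gamma)$. It is finite by Theorem~\ref{thm:schottky} and Lemma~\ref{lem:wall}, and unbounded by Theorem~\ref{thm:genus}. The second claim follows from Theorem~\ref{thm:criterion} and Corollary~\ref{cor:finite}.
\end{proof}

\section{A group which has to be deformed}\label{sec:example}

We close by showing that the Klein bottles in Theorem~\ref{thm:criterion} cannot always be taken crooked. The obstruction comes from an element which rotates a lot while translating very little, in the spirit of the anti-de Sitter examples in~\cite{DGK2}. Here we have to exclude all crooked surfaces, not only those adapted to anti-de Sitter space.

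\begin{thm}\label{thm:example}
For every $n\geq2$, there is a representation of the free group of rank $n$ which has a Schottky domain bounded by Klein bottles, but no subgroup of finite index with a crooked Schottky domain.
\end{thm}

\begin{proof}
Let $V=S\oplus S^\perp=\R^2\oplus\R^2$, with $\om=\det\oplus\det$. Let $J$ be the rotation by $\pi/2$ and let $w=(1,0)$. Set $\ell=1/200$ and
\[
\rho(a)=\operatorname{diag}(e^\ell,e^{-\ell})\oplus J.
\]
Its attracting and repelling vectors are $v^+=(1,0;0)$ and $v^-=(0,1;0)$. For $0\leq\eps\leq\sqrt\ell$, consider the orbits
\[
p_k=(e^{k\ell},e^{-k\ell};\eps J^kw),\qquad q_k=(e^{k\ell},-e^{-k\ell};\eps J^kw).
\]
Let $Z$ consist of $p_0$, $q_0$ and $2n-4$ points $(e^{\theta\ell},e^{-\theta\ell};0)$ with distinct $\theta\in(0,1)$. Since $\eps^2<2\sinh\ell$, the product under $\om$ of any two distinct vectors of $\{v^\pm\}\cup\bigcup_k\rho(a)^kZ$ is non-zero, and has the same sign as for $\eps=0$. Divide $Z$ into pairs, the first being $(p_0,q_0)$. Let $\rho(b_i)=\exp(TA_{z,z'})$, where $(z,z')$ is the $i$-th pair.

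For large $T$, Lemma~\ref{lem:pingpong} applies. Indeed, take a small closed neighborhood $O$ of $v^+$ with $\rho(a)O\subset\Int O$, and an integer $m\geq1$ with $\rho(a)^mZ\subset\Int O$. Write $Z_\eta$ for the closed $\eta$-neighborhood of $Z$. With $\eta$ small, set
\[
X_a=O\cup\bigcup_{k=1}^m\rho(a)^kZ_{(k+1)\eta},
\]
and define $X_{a^{-1}}$ in the same way. For the other letters use the balls making up $Z_\eta$. The same sets work for nearby $\eps$ and all large $T$. By compactness, one value of $T$ works for all $\eps\in[0,\sqrt\ell]$.

When $\eps=0$, the limit set is a Cantor set in the circle $\PP(S)$. An arc with endpoints in two different gaps defines a split, so splits separate points. This persists under deformation. From now on $\eps=\sqrt\ell$. By Theorem~\ref{thm:criterion}, $\rho$ has a Schottky domain bounded by Klein bottles.

Suppose that a subgroup of finite index has a crooked Schottky domain. By Theorem~\ref{thm:schottky}, some crooked surface $\CS(\Delta)\subset\Omega$ separates $\phi(v^+)$ from $\phi(v^-)$. Each limit photon misses $\HH(\Delta^*)$ or $\HH(\Delta)$, so each point of $\xi(\bd)$ lies in $\Int\Delta$ or $\Int\Delta^*$. We may assume that $v^+\in\Int C$ and $v^-\in\Int C^*$, where $C$ is spanned by a symplectic basis $e_1,e_2,f_1,f_2$. We have $f_1\in C\cap C^*$ and $e_2\in C\cap(-C^*)$. Pairing with $v^\pm$ shows that, up to positive factors,
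\[
f_1=(e^{\theta\ell},e^{-\theta\ell};z),\qquad e_2=(e^{\theta'\ell},-e^{-\theta'\ell};z')
\]
for some real $\theta,\theta'$. It also shows that $p_k\in C\cup C^*$ and $q_k\in C\cup(-C^*)$.

The product $\om(p_j,p_k)$ has the sign of $j-k$. So there is $k_0$ such that $p_k\in C$ for $k>k_0$ and $p_k\in C^*$ for $k\leq k_0$. Therefore
\[
\om(p_k,f_1)=2\sinh((k-\theta)\ell)+\eps\det(J^kw,z)
\]
is non-negative for $k>k_0$ and non-positive for $k\leq k_0$. Adding the inequalities for $k_0$ and $k_0-2$ gives $\theta\geq k_0-1$. Those for $k_0+1,\dots,k_0+4$ then bound both coordinates of $z$ by $2\sinh(5\ell)/\eps$ in absolute value.

In the same way, $\om(q_j,q_k)$ has the sign of $k-j$, so the $q_k$ pass from $-C^*$ to $C$ just once. Applying the same argument to
\[
\om(e_2,q_k)=2\sinh((k-\theta')\ell)+\eps\det(z',J^kw)
\]
gives the same bound for $z'$. But then
\[
0=\om(e_2,f_1)=2\cosh((\theta-\theta')\ell)+\det(z',z)\geq2-\frac{8\sinh^2(5\ell)}{\ell}>0,
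\]
a contradiction.
\end{proof}

\end{document}
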